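\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\divf}{\operatorname{div}_f}
\newcommand{\db}{\bar\partial}
\newcommand{\bBox}{\overline{\Box}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{The Morse index of the BCCD shrinking soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find all unstable and neutral directions of the BCCD shrinking soliton: its Morse index is three and its nullity is zero. One unstable direction is the change of K\"ahler class found by Naff and Ozuch. The other two are new, and are neither K\"ahler nor toric. More generally, on every K\"ahler shrinking soliton of real dimension $4$, we express the nonnegative divergence-free spectrum of the weighted Lichnerowicz Laplacian through Dolbeault harmonic forms and one scalar Schr\"odinger operator. The BCCD metric is not explicit, and we show that this operator contributes nothing by means of a priori estimates for its Monge--Amp\`ere equation.
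\end{abstract}

\section*{Introduction}

A \emph{generic} Ricci flow is expected to avoid every linearly unstable shrinking soliton. The Morse index makes this expectation quantitative: a singularity model of index $k$ should be seen only in families of flows with at least $k$ parameters. Cao, Hamilton and Ilmanen \cite{chi04} set up the linear theory using Perelman's entropy. In dimension four, Naff and Ozuch \cite{no25a} proved that the explicit blowdown soliton of \cite{fik} is strictly stable. Kim and Ozuch \cite{ko26} recently deduced its dynamical stability, and asked whether the index of an asymptotically conical shrinker is the codimension of the set of flows modeled on it. Their analysis starts from the \emph{entire} nonnegative spectrum of the soliton.

Much less is known about the soliton of Bamler, Cifarelli, Conlon and Deruelle \cite{bccd} on $\mathrm{Bl}_1(\C\times\CP^1)$, which is obtained as a blowup limit and has no known formula. Naff and Ozuch \cite{no25b} proved that it is unstable. Following Hall and Murphy \cite{hm11}, they produced one unstable direction from a weighted harmonic $(1,1)$-form. By the weighted Hodge theorem of He \cite{he26}, such forms give exactly $b_2-1=1$ direction. The stability theorem of \cite{no25b} for steady and expanding solitons has since been extended to all dimensions by Lavoyer and Thompson \cite{lt26}, but to our knowledge the following has remained open.\\

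\noindent\textbf{Question 1} (Index of the BCCD soliton)\textbf{.} \textit{Is the change of K\"ahler class the only instability of the BCCD soliton? What are its index and its nullity?}\\

In this paper we answer both parts. Our results are linear: we do not prove the corresponding codimension statement for Ricci flow.

\subsection*{Index and nullity of the BCCD soliton}

Let $\Ric+\Hess f=\frac\lambda2g$ with $\lambda>0$, let $L^2_f=L^2(e^{-f}d\mu_g)$, and let $L_f=\Delta_f+2\mathrm{Rm}$. The second variation of the entropy vanishes on $\Ric$ and on Lie derivatives of $g$. On their orthogonal complement $\ker\divf\cap\Ric^\perp$, it is a positive multiple of $\langle L_fh,h\rangle_{L^2_f}$, see \cite{chi04,cz12}. The \emph{index} and the \emph{nullity} count the positive and the zero eigenvalues of $L_f$ on this complement.

Let $z$ be the coordinate on $\C$, with the blown-up point lying over $z=0$. Let $c\approx0.6438$ be the positive root of $(2-c)e^{-c}=2-2c$.

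\begin{theorem}[Index of the BCCD soliton]\label{thm:index}
The soliton of \cite{bccd} has index $3$ and nullity $0$. More precisely, the only nonnegative eigenvalues of $L_f$ on $\ker\divf$ are the following, and their eigentensors are $J$-invariant.
\begin{enumerate}
\item The eigenvalue $\lambda$ has multiplicity two. Its eigentensors, which include $\Ric$, correspond to the weighted harmonic $(1,1)$-forms.
\item The eigenvalue $(1-c)\lambda$ has multiplicity two. Its eigentensors correspond to the real and imaginary parts of the weighted $\db$-harmonic representative of $z\,\omega$, where $\omega$ is the K\"ahler form.
\end{enumerate}
\end{theorem}

\begin{remark}
The forms in (2) are not closed and not torus-invariant, so K\"ahler or toric perturbations do not see them. They are the analogues of the tensors $\operatorname{Re}z\cdot g_{\CP^1}$ and $\operatorname{Im}z\cdot g_{\CP^1}$ on the cylinder. The theorem also shows that the ancient solutions of $\partial_th=L_fh$ in $\ker\divf\cap\Ric^\perp$ which are bounded in $L^2_f$ form a space of dimension exactly three. Finally, the soliton is infinitesimally rigid among all Riemannian shrinkers.
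\end{remark}

\subsection*{The nonnegative spectrum of K\"ahler shrinkers}

From now on $\lambda=2$, so that $\Ric+\Hess f=g$. Set $X=\nabla f$, $T=i\,\Lie_{JX}$ and $\Theta=T^{1,0}M$. Let $\Box$ be the $\db$-Laplacian of $L^2_f$. All eigenspaces are taken in $L^2_f$.

\begin{theorem}[Nonnegative spectrum of K\"ahler shrinkers]\label{thm:structure}
Let $(M^4,g,J,f)$ be a complete nonflat K\"ahler shrinking soliton and let $\nu\geqslant0$. The complexified $\nu$-eigenspace of $L_f$ on $\ker\divf$ is isomorphic to the direct sum of:
\begin{enumerate}
\item $\{\gamma\in\Lambda^{1,1}:\Box\gamma=0,\ T\gamma=(\nu-2)\gamma\}$ and, if $\nu\neq2$, its conjugate;
\item $\{\mu\in\Lambda^{0,1}\otimes\Theta:\Box\mu=0,\ T\mu=\nu\mu\}$ and its conjugate;
\item if $\nu<2$, the $\nu$-eigenspace of $\Delta_f+\scal-2$ on functions.
\end{enumerate}
\end{theorem}

The case $\nu=2$ of (1) is the mechanism of \cite{hm11,no25b}. The relation between $J$-anti-invariant tensors and $\Box$ goes back to Koiso \cite{koi83} for K\"ahler--Einstein metrics. Variations of complex structure on compact solitons were studied in \cite{hm13,pal14,tzz21}. The point of Theorem \ref{thm:structure} is that the list is complete.

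\subsection*{A Schr\"odinger operator on the BCCD soliton}

The spaces (1) and (2) are computed by complex geometry. The space (3) depends on the metric, and most of the paper is devoted to it.

\begin{theorem}\label{thm:scalar}
On the soliton of \cite{bccd}, the spectrum of $\Delta_f+\scal-2$ is strictly negative.
\end{theorem}

\begin{remark}
On the blowdown soliton one has $\scal<2$, so (3) is trivial, and Theorem \ref{thm:structure} gives a short route to the theorem of \cite{no25a}. On the BCCD soliton, $\scal$ takes the value $4-2c>2$, while its weighted average is about $1.93$. There is thus little room, and the constants below matter. They all come from elementary one-variable integrals, collected in Appendix \ref{app}. We never approximate the metric numerically.
\end{remark}

Several tools in the proof are borrowed. Maximum principles and integral identities for the differentiated Monge--Amp\`ere equation come from the theory of moment measures, see Klartag \cite{kla14}. We use the trace of the Hessian in Bochner's formula as in the dimensional Brascamp--Lieb inequalities of \cite{bgg18}. The last step is a version of Temple's inequality \cite{tem28}.

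\section{Weitzenb\"ock formulae for K\"ahler shrinkers}

In this section we prove Theorem \ref{thm:structure}. We use the following standard facts.
\begin{itemize}
\item The curvature is bounded \cite{lw23}, hence so are its derivatives. The potential $f$ is proper with $|\nabla f|^2=2f+O(1)$ \cite{cz10}, and $\scal>0$ \cite{che09}.
\item On tensors, $\Delta_f$ has discrete spectrum, and $\||\nabla f|h\|_{L^2_f}\leqslant C\|h\|_{H^1_f}$ \cite{cm21}. Commuting $\nabla$ with $\Delta_f$, the eigentensors below and all their derivatives stay in $L^2_f$ after multiplication by any power of $f$. This justifies our integrations by parts.
\end{itemize}

\subsection{Forms}
All adjoints are taken in $L^2_f$. Since $X$ is real holomorphic, $\partial$ anticommutes with $\db^*$. The weighted Hodge Laplacian $\Delta^d=dd^*+d^*d$ and the $\partial$-Laplacian $\bBox$ satisfy
\[
\Delta^d=\Box+\bBox,\qquad T=\Box-\bBox .
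\]
These operators commute with one another, with $\partial,\db$ and with their adjoints. By \cite{hm11,no25b}, if a $J$-invariant tensor $h$ corresponds to the $(1,1)$-form $\gamma$, then
\begin{equation}\label{eq:inv}
L_fh\ \leftrightarrow\ (2-\Delta^d)\gamma,\qquad\qquad \divf h=0\iff d^*\gamma=0 .
\end{equation}

Write $-\Delta_f=P'+P''$, where $P'=(\nabla^{1,0})^*\nabla^{1,0}$ and $P''=(\nabla^{0,1})^*\nabla^{0,1}$. On $(\Lambda^{0,1})^{\otimes k}$, the Ricci identity and the soliton equation give
\begin{equation}\label{eq:comm}
P''-P'=T-k .
\end{equation}
For a Hermitian holomorphic bundle $E$ with curvature $F$, the Bochner--Kodaira formulae read
\begin{equation}\label{eq:BK}
\Box=P''+1+F\ \text{ on }\Lambda^{0,1}\otimes E,\qquad \Box=P''+2+\operatorname{tr}F\ \text{ on }\Lambda^{0,2}\otimes E,
\end{equation}
where $(F\mu)_{\bar\jmath}=F_{k\bar\jmath}\,\mu_{\bar k}$. In particular, on $(0,j)$-forms with $j=1,2$, we have $\Box=P''+j$ and $\Delta^d=-\Delta_f+j$.

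\subsection{Anti-invariant tensors}
Identify $\Theta$ with $\Lambda^{0,1}$ by the metric. On $\Theta$-valued forms, the operator $\cA=2\Box-T$ commutes with $\db$ and $\db^*$.

\begin{proposition}\label{prop:A}
On $\Theta$, one has $\cA=\Delta^d-2$. On symmetric tensors in $\Lambda^{0,1}\otimes\Theta$, one has $\cA=-L_f$. On $\Lambda^{0,2}\otimes\Theta$, one has $\cA\geqslant\scal$.
\end{proposition}

\begin{proof}
By \eqref{eq:comm} and \eqref{eq:BK}, in the three degrees $\cA$ equals
\[
-\Delta_f-1,\qquad -\Delta_f+2F,\qquad P''+P'+1+2\Ric,
\]
where $F$ is the curvature of $\Theta$ and $\Ric$ acts on the factor $\Theta$. On $\Lambda^{0,1}\otimes\Theta$, the operator $F$ vanishes on skew tensors and equals $-\mathrm{Rm}$ on symmetric ones. This gives the first two claims.

For the third, we use the dimension: $\Lambda^{0,2}\otimes\Theta\cong\Lambda^{1,0}\otimes K_M^{-2}$. Under this isomorphism, $\Ric$ on the factor $\Lambda^{1,0}$ corresponds to $\frac{\scal}2-\Ric$ on the factor $\Theta$. Apply \eqref{eq:BK} with $E=K_M^2$ to the conjugate section. Since $\Box\geqslant0$, we find $P'+1-2(\frac{\scal}2-\Ric)\geqslant0$, which is what we need.
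\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $L_fh=\nu h$ and $\divf h=0$. Split $h=\gamma+\mu+\mu'$ into types $(1,1)$, $(0,2)$ and $(2,0)$. Each piece is an eigentensor.

Take the Hodge decomposition $\mu=\db Y+\mu_0+\db^*\zeta$, with $\Box\mu_0=0$, $\cA Y=-\nu Y$ and $\cA\zeta=-\nu\zeta$. Proposition \ref{prop:A} gives $\zeta=0$, and $\Delta^dY=(2-\nu)Y$ as a $(0,1)$-form. Since $\Box\geqslant1$ on such forms, $Y=\db u+\db^*\psi$, where $u$ and $\psi$ also have $\Delta^d$-eigenvalue $2-\nu$. The $(0,2)$-form $\psi$ is then parallel, so it vanishes because $\scal>0$.

Decompose $u$ into joint eigenfunctions, $\Box u=\alpha u$ and $\bBox u=\beta u$, with $\alpha>0$ and $\alpha+\beta\leqslant2$. By \eqref{eq:BK},
\begin{equation}\label{eq:bochner}
\|\nabla^{0,1}\db u\|^2=\alpha(\alpha-1)\|u\|^2 .
\end{equation}
So $\alpha\geqslant1$, and likewise $\beta=0$ or $\beta\geqslant1$. If $\beta\geqslant1$, then $\alpha=1$ and this piece does not contribute to $\db Y$. If $\beta=0$, the piece is antiholomorphic. Hence $\db Y$ is the full Hessian of an antiholomorphic function. It is orthogonal to $h$, and also to $\gamma,\mu',\mu_0$, so it vanishes.

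Thus $\mu$ is harmonic, hence divergence-free, and $L_f\mu=T\mu$. Conversely, every harmonic $\mu$ is symmetric, because $\Box=P''+1$ on skew tensors. Arguing in the same way for $\mu'$, we obtain (2).

It follows that $\gamma$ is coclosed, that is, $\partial^*\gamma=\db^*\gamma=0$. Decompose it into joint eigenforms with eigenvalues $\alpha,\beta$, where $\alpha+\beta=2-\nu$ by \eqref{eq:inv}. Any $(1,1)$-form in $\ker\Box$ is coclosed, since $\partial^*$ maps it to a $\Box$-harmonic $(0,1)$-form. So the pieces with $\alpha\beta=0$ give (1).

If $\alpha,\beta>0$, then $\partial\db$ is an isomorphism from the coclosed joint eigenspace onto the corresponding eigenspace of $(2,2)$-forms, with inverse $(\alpha\beta)^{-1}\db^*\partial^*$. On $(2,2)$-forms,
\[
\Delta^d(u\,d\mu_g)=(-\Delta_fu+u\Delta f)\,d\mu_g,\qquad \Delta f=4-\scal .
\]
If $\Box$ or $\bBox$ annihilates $u\,d\mu_g$, then $e^{-f}u$ is an $L^2$ holomorphic or antiholomorphic function. It is therefore constant, and both operators annihilate the form. So the pieces with $\alpha,\beta>0$ give exactly (3).
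\end{proof}

\section{Harmonic forms on the BCCD soliton}

From now on, $(M,g,J,f)$ is the soliton of \cite{bccd}. We first recall its toric description, and then compute the spaces (1) and (2) of Theorem \ref{thm:structure}.

\subsection{The toric description}\label{sec:toric}
By \cite{bccd,cif22} and \cite[Example 2.33]{ccd24}, the soliton is toric, with moment polyhedron $\{x_1\geqslant-1,\ |x_2|\leqslant1,\ x_1+x_2\geqslant-1\}$ and potential $f=c(2x_1+x_2)$; see also \cite[Appendix A]{no25b}. Set
\[
x=x_2,\qquad y=f,\qquad a=2c,\qquad r=a-1,\qquad t=y+a-c|x| .
\]
The polyhedron becomes $P=\{|x|\leqslant1,\ t\geqslant0\}$. Its \emph{bottom} $\{t=0\}$ is the image of the singular fiber $\{z=0\}$. We call $\{x=\pm1\}$ its \emph{sides}.

Let $(\xi,s)$ be the logarithmic coordinates dual to $(x,y)$, so that $\log|z|^2=as$. On the open orbit, $\omega=i\partial\db\varphi$ for a convex function $\varphi(\xi,s)$ with
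\begin{equation}\label{eq:MA}
\nabla\varphi=(x,y),\qquad\det H=e^{y-\varphi},\qquad H:=\nabla^2\varphi=\begin{pmatrix}A&B\\B&q\end{pmatrix}.
\end{equation}
We regard $H$, and all invariant functions, as functions on $P$. For these,
\begin{equation}\label{eq:L}
|\partial F|^2:=\tfrac12|\nabla F|^2=H(dF,dF),\qquad\cL F:=\tfrac12\Delta_fF=H^{ij}F_{ij}-xF_x-yF_y .
\end{equation}
In particular $\cL x=-x$, $\cL y=-y$, $Xz=az$ and $S:=\frac12\scal=2+y-q$.

Let $\E$ denote the average with respect to $e^{-f}d\mu_g$. Under $\E$, the variables $|x|$ and $t$ are independent. Their laws are $\pi\propto e^{-cx}dx$ on $[0,1]$ and $e^{-t}dt$ on $[0,\infty)$. The identity $\E y=0$ says that $\E\,c|x|=r$, which is the equation defining $c$.

The map $\nabla\varphi$ pushes $e^{-\varphi}d\xi\,ds$ forward to $e^{-y}dx\,dy$ on $P$. A finite convex function is determined up to translation by this pushforward, its moment measure \cite[Theorem 2]{cek15}. Hence $A$ and $q$ are even in $x$, and $B$ is odd.

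Finally, let $Z$ be a tensor, smooth outside a compact set, with $\Lie_XZ$ a constant multiple of $Z$. Since $\Hess f$ is bounded, $|X\log|Z||\leqslant C$, so $Z$ grows at most polynomially in $f$. This applies to $z$, to $dz/z$ and to $\nabla x$.

\subsection{Dolbeault cohomology}

\begin{proposition}\label{prop:coh}
There are no nonzero $\Box$-harmonic sections of $\Lambda^{0,1}\otimes\Theta$ in $L^2_f$. On $\Box$-harmonic $(1,1)$-forms, the eigenvalues of $-T$ lie in $\{0,a,2a,\dots\}$. The eigenvalue $0$ has multiplicity two, and $a$ has multiplicity one.
\end{proposition}

\begin{proof}
We may work with one character of the torus at a time. Let $E$ be $\Theta$ or $\Omega^1$. We first show that harmonic forms inject into $H^1(M,E)$.

Suppose that $\psi\in L^2_f$ is harmonic and $\psi=\db\zeta$ with $\zeta$ smooth. After averaging, $\zeta$ has the same character as $\psi$, so $|\nabla_{JX}\zeta|\leqslant C|\zeta|$. As $X=2X^{0,1}-iJX$, we get $|\nabla_X\zeta|\leqslant C(|\zeta|+|X||\psi|)$. For a nonincreasing cutoff $\chi=\chi(f)$,
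\[
\E\big[\chi(|X|^2-\Delta f)|\zeta|^2\big]=\E\big[X(\chi|\zeta|^2)\big]\leqslant\E\big[\chi(C+\tfrac12|X|^2)|\zeta|^2\big]+C\,\E|\psi|^2 .
\]
Thus $\zeta\in L^2_f$, and $\|\psi\|^2=\langle\zeta,\db^*\psi\rangle=0$.

Let $\varpi:M\to M_0=\C\times\CP^1$ be the blowdown, with exceptional curve $\Sigma$. We have exact sequences
\[
0\to\Theta_M\to\varpi^*\Theta_{M_0}\to\mathcal O_\Sigma(1)\to0,\qquad0\to\varpi^*\Omega^1_{M_0}\to\Omega^1_M\to\Omega^1_\Sigma\to0 .
\]
Holomorphic vector fields span the tangent space of $M_0$ at the blown-up point, and $H^1(M_0,\Theta)=0$. Hence $H^1(M,\Theta)=0$.

Next, $H^1(M_0,\Omega^1)=\mathcal O(\C)\otimes H^1(\CP^1,\Omega^1)$. Its character spaces are the lines of the monomials $z^k$, on which $-T=ka$. The space $H^1(\Sigma,\Omega^1)$ adds one invariant line. This gives the upper bounds on the multiplicities.

For the lower bounds, consider $\omega$, $z\omega$, and an invariant compactly supported curvature form of $\mathcal O(\Sigma)$. These are $\db$-closed and lie in $L^2_f$. On each character, $\Box=\frac12(\Delta^d+T)$ has discrete spectrum, so each form is cohomologous to a harmonic one. Integrating over $\Sigma$ and over the fiber $\{z=1\}$ shows that the two invariant classes are independent, and that the class of $z\omega$ is nonzero.
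\end{proof}

\section{Pointwise estimates for the BCCD metric}

In this section we bound $H$ from below by explicit functions. By symmetry, we work on $\{x\geqslant0\}$.

\subsection{The equations}
Define
\[
\sigma=B/A,\qquad N=q-\sigma^2A,\qquad\varrho=NA=\det H,\qquad\eta=N-y+x\sigma .
\]
Also set $D=\partial_x+\sigma\partial_y$, $n=N_y$ and $b=A\,D\sigma$. Then $|\partial F|^2=NF_y^2+A(DF)^2$, and
\[
ds=(dy-\sigma\,dx)/N,\qquad d\xi=dx/A-\sigma\,ds .
\]
So $D$ and $\partial_s:=N\partial_y$ are the coordinate fields of the coordinates $(x,s)$. Since $dy$ and $d\xi$ are closed, and $d\varphi=x\,d\xi+y\,ds$, equation \eqref{eq:MA} gives
\begin{equation}\label{eq:first}
DN=N\sigma_y,\qquad\partial_sA=bA,\qquad\partial_s\log\varrho=n+b=\eta,\qquad D\log\varrho=\sigma-x/A .
\end{equation}
It follows that $\cL=N^{-1}\partial_s^2-\partial_s+AD^2-xD$. Applying $\partial_s$ and $D$ to $\cL y=-y$, we find
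\begin{equation}\label{eq:Nsigma}
\cL N=n^2-b^2-N,\qquad\cL\sigma=\eta\sigma_y+(x-\sigma A)D\sigma .
\end{equation}
By \eqref{eq:first}, the second equation is equivalent to $\divf\big(\frac AN\nabla\sigma\big)=0$. From the definition of $\eta$ we then obtain
\begin{equation}\label{eq:eta}
\begin{gathered}
\eta_y=n-1+x\sigma_y,\qquad D\eta=N\sigma_y+xD\sigma,\\
\cL\eta=\eta\eta_y+(2-\eta-x\sigma)b+x^2D\sigma .
\end{gathered}
\end{equation}
The first line gives $\eta-1-\eta_y+xD\eta/N=b\,(1+x^2/\varrho)$. Also $2-\eta-x\sigma+x^2/A=S+(x-\sigma A)^2/A$. Therefore
\begin{equation}\label{eq:etalin}
\cL\eta=\eta\eta_y+K\Big(\eta-1-\eta_y+\frac{xD\eta}N\Big),\qquad K=\frac{N\big(AS+(x-\sigma A)^2\big)}{AN+x^2}.
\end{equation}

We now record the boundary behavior. The matrix $H$ is smooth on $P$. Along an edge $\{l=0\}$, normalized by $l(0)=1$, one has $H(dl,\cdot)=O(l)$ and $H(dl,dl)=l+O(l^2)$. Hence $\sigma,N,\eta,K$ are smooth up to the sides, and $N,K>0$ off the bottom. On the bottom, away from $x=0$, we have $\sigma=c$, $N=0$ and $\eta=a$. At the vertex with $x=0$, the adjacent edges have $l_2-l_1=x$, and
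\[
\sigma=c\,\frac{l_2-l_1}{l_1+l_2}+o(1).
\]
So $N$ and $\eta$ are continuous on $P$. Finally, $\sigma=0$ on $\{x=0\}$ by symmetry.

The sides correspond to curves in the interior of $M$. At a minimum of a smooth function $F$ on $\{x=1,\ t>0\}$, we thus have $F_y=0$, $DF\leqslant0$ and $\cL F\geqslant0$.

\subsection{Maximum principles}

\begin{lemma}\label{lem:basic}
On $\{x\geqslant0\}$, one has $0\leqslant\sigma\leqslant c$, $\ A\leqslant\frac12(1-x^2)$ and $\eta\geqslant1$.
\end{lemma}

\begin{proof}
The functions $(\sigma-c-\varepsilon)_+$ and $(-\sigma-\varepsilon)_+$ vanish near the bottom and near $\{x=0\}$. Moreover, $\frac AN\sigma^2\leqslant q/N$ grows polynomially, because $1/N=|\partial s|^2$. Test $\divf(\frac AN\nabla\sigma)=0$ against these functions times the square of a cutoff. Their gradients must vanish, which gives the first claim.

Let $F=2A+x^2-1$. Since $x$ is a Killing potential, Bochner's formula gives $\cL A+A=|\partial\db x|^2\geqslant|\partial A|^2/A$. With $\cL x^2=2A-2x^2$, this yields
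\[
\mathcal PF:=\cL F+2x\,DF\geqslant0\qquad\text{on }\{A>0\}.
\]
We have $F\leqslant0$ on $\{A=0\}$, and $F$ grows polynomially. Also $\mathcal Pe^{y/2}=(\frac q4-\frac y2+x\sigma)e^{y/2}<0$ for large $y$. By comparison with $\varepsilon e^{y/2}$, a positive supremum of $F$ would be attained. This contradicts the strong maximum principle, so $F\leqslant0$.

Consequently $\eta=2-S-\sigma^2A+x\sigma$ is bounded, and $N=y+O(1)$. Suppose that $\inf\eta<1$. For small $\varepsilon>0$, the minimum of $\eta+\varepsilon y$ is attained off the bottom. There $\eta_y=-\varepsilon$, $xD\eta\leqslant0$ and $\cL\eta\geqslant\varepsilon y$, so \eqref{eq:etalin} gives
\[
K(1-\eta-\varepsilon)\leqslant-\varepsilon(y+\eta).
\]
As $\varepsilon\to0$, the values of $\eta$ at these points tend to $\inf\eta$. The left side is then positive, so the points stay in a compact set. At a limit point $\eta<1$ and $K=0$, which is impossible.
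\end{proof}

The next lemma carries the boundary value $\eta=1+r$ into the interior.

\begin{lemma}\label{lem:barrier}
One has $\eta\geqslant1+re^{-5N/2}$.
\end{lemma}

\begin{proof}
Let $G=re^{-\beta N}$ and $F=\eta-1-G$. The number $\inf F$ is continuous in $\beta$. It tends to $0$ as $\beta\to\infty$, since $\eta\geqslant1$ and $\eta\to1+r$ as $N\to0$. If the lemma fails, there are therefore $\beta\geqslant\frac52$ and $0<\varepsilon<10^{-3}$ with $\inf F=-\varepsilon$. This infimum is attained at a point with $N>0$, where we now compute.

Put $\ell=\beta G$ and $\kappa=(1+\ell)n-1$. By \eqref{eq:first} and \eqref{eq:eta}, the conditions $F_y=0$ and $xDF\leqslant0$ read
\[
x\sigma_y=-\kappa,\qquad x^2D\sigma\leqslant(1+\ell)N\kappa,
\]
with equality in the second if $x<1$. We claim that
\[
\frac1{1+\ell}\leqslant n\leqslant\eta,\qquad A(DN)^2=\frac{Nb\kappa}{1+\ell}.
\]
If $0<x<1$, then $b=A(1+\ell)N\kappa/x^2$. So $b$ and $\kappa$ have the same sign, and they cannot both be negative since $n+b=\eta\geqslant1$. The claim follows. If $x=0$, then $\kappa=\sigma_y=0$. If $x=1$, then $A=b=0$. The claim holds in these cases too.

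Now $\cL F=\cL\eta+\ell\,\cL N-\beta\ell|\partial N|^2$. Using \eqref{eq:Nsigma}, \eqref{eq:eta} and $x\sigma b\geqslant0$, we get
\[
0\leqslant\cL F\leqslant\Phi(n):=(2-\eta-\ell\eta)(\eta-n)+N\Big[(1+\ell)\kappa-\ell-\beta\ell\Big(n^2+\frac{(\eta-n)\kappa}{1+\ell}\Big)\Big].
\]
The function $\Phi$ is affine in $n$, so it suffices to show that it is negative at both endpoints. Recall that $\eta=1+G-\varepsilon$. First,
\[
\Phi(\eta)=N\big[(1+2\ell)(\eta-1)-\beta\ell\eta(1-\varepsilon)\big]\leqslant N\ell\big[\beta^{-1}+2r-\beta(1-\varepsilon)\big]<0 .
\]
Next, with $\Gamma=1+\beta(1+\ell)^{-2}$ and $\ell N=G\log(r/G)$,
\[
\Phi\Big(\frac1{1+\ell}\Big)=(2-\eta-\ell\eta)\frac{\eta-1+\ell\eta}{1+\ell}-\Gamma G\log\frac rG .
\]
We may assume that $2-\eta-\ell\eta>0$, which forces $\ell<1$. Since $\eta-1+\ell\eta\leqslant G(1+\beta+\ell)\leqslant\Gamma G(1+\ell)^2$, it is enough to compare
\[
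(1+\ell)(2-\eta-\ell\eta)\leqslant1-G-\tfrac{45}4G^2+4\varepsilon\qquad\text{with}\qquad\log\frac rG\geqslant\log(5r)+1-5G .
\]
The second bound exceeds the first by at least $\log(5r)-\frac{16}{45}-4\varepsilon$. This is positive, because $\log(5r)>0.363$.
\end{proof}

\subsection{Explicit lower bounds}
We now use the coordinates $(x,t)\in[0,1]\times[0,\infty)$, and write $\langle F\rangle=\int_0^\infty F(x,t)e^{-t}dt$. Set
\[
m=\frac tN,\qquad m_*(t)=1.18+0.54e^{-0.96t},\qquad A_*(x)=\int_x^1x'e^{-c(x'-x)}dx' .
\]

\begin{proposition}\label{prop:bounds}
One has $m\leqslant m_*$ and $|1-am|\leqslant am_*-1$. For $x<1$, one has $\langle t^2A_*/\varrho\rangle\leqslant1.9$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:barrier},
\[
t=N+a-\eta-x(c-\sigma)\leqslant N+r(1-e^{-5N/2}).
\]
In particular $N\geqslant t-r$. Differentiating twice shows that $1-e^{-u}\leqslant u(\frac14+\frac34e^{-2u/3})$ for $u\geqslant0$. As $\frac52r<0.72$, we get $m\leqslant1.18+0.54e^{-5N/3}\leqslant1.72$. Inserting $N\geqslant t/1.72$ gives $m\leqslant m_*$.

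Since $S>0$, we also have $N\leqslant y+2\leqslant t+1.36$. On the intervals $t\leqslant\frac13$, $\frac13\leqslant t\leqslant1$ and $t\geqslant1$, this bounds $1-am$ by $1$, $0.75$ and $0.46$. On the same intervals, $am_*-1$ is at least $1$, $0.78$ and $0.51$. This proves the second claim.

For $t\geqslant a$ we have $y\geqslant x\sigma$, that is, $\eta\leqslant N$. At fixed $t$, we have $\partial_x=D+(c-\sigma)\partial_y$. So \eqref{eq:first} gives
\[
\partial_x\varrho=\big(\sigma+(c-\sigma)\eta/N\big)\varrho-xN\leqslant c\varrho-x(t-r).
\]
Since $\varrho=0$ at $x=1$, we obtain $\varrho\geqslant(t-r)A_*$ for $t\geqslant a$.

For $t\leqslant a$, we have $\partial_t\log\varrho=\eta/N\leqslant1+(a-t)/N$. This is at most $2.22/t$, and also at most $1/(t-r)$ when $t>r$. Integrating downwards,
\[
\varrho\geqslant(t-r)A_*\ \text{ for }t\geqslant0.6,\qquad\varrho\geqslant(0.6-r)(t/0.6)^{2.22}A_*\ \text{ for }t\leqslant0.6 .
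\]
In the first range, $t^2/(t-r)\leqslant t+r+0.265$, and the contribution to $\langle t^2A_*/\varrho\rangle$ is at most $1.182$. In the second range, $e^{-t}\leqslant1-\frac34t$, and the contribution is at most $0.712$.
\end{proof}

\section{The index of the BCCD soliton}

We first improve the Poincar\'e inequality for torus-invariant functions that are even in $x$. We then prove Theorems \ref{thm:scalar} and \ref{thm:index}. Norms are taken with respect to $\E$. Let $\vartheta$ and $\vartheta_3$ be the second and third central moments of $c|x|$. Then
\[
\E y^2=1+\vartheta,\qquad\E y^3=2+\vartheta_3,\qquad0.0338<\vartheta<0.0339,\qquad0.0013<\vartheta_3<0.0014,
\]
see Appendix \ref{app}.

\subsection{A spectral gap}

\begin{proposition}\label{prop:gap}
If $w$ is invariant, even, and orthogonal to $1$ and $y$, then $\E|\partial w|^2\geqslant1.4\,\E w^2$.
\end{proposition}

\begin{proof}
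Otherwise there is such a function $w\neq0$ with $\cL w=-\mu w$ and $\mu<1.4$. Let $h_{ij}$ be the components of the affine Hessian of $w$ on $P$, in the frame $(\sqrt N\partial_y,\sqrt AD)$. By \eqref{eq:bochner}, we have $\mu\geqslant1$ and
\begin{equation}\label{eq:hess}
\E\big[h_{11}^2+2h_{12}^2+h_{22}^2\big]=\mu(\mu-1)\,\E w^2 .
\end{equation}
In the coordinates $(x,t)$, using \eqref{eq:L} for the trace,
\begin{equation}\label{eq:comp}
\begin{gathered}
h_{11}=Nw_{tt},\qquad h_{12}=\sqrt\varrho\,\big(w_{tx}-(c-\sigma)w_{tt}\big),\\
h_{11}+h_{22}=xw_x+(t-a)w_t-\mu w .
\end{gathered}
\end{equation}
Expand $w$ in the orthonormal Laguerre polynomials of $t$:
\[
w=W_0(x)+W_1(x)(t-1)+W^\sharp,\qquad W_0=\langle w\rangle,\qquad W_1=\langle tw_t\rangle,
\]
where $W^\sharp$ has coefficients $W_j(x)$ for $j\geqslant2$. We bound the three parts by the following functions of $x$:
\begin{gather*}
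Y_1=\tfrac1{\sqrt6}\langle tm_*|h_{11}|\rangle,\qquad Y_2=0.252\langle m_*|h_{11}|\rangle+0.64\langle2h_{12}^2\rangle^{1/2},\\
Y_3=\langle(am_*-1)|h_{11}|\rangle+\langle h_{22}^2\rangle^{1/2}.
\end{gather*}

\emph{The part $W^\sharp$.} We have $tw_{tt}=mh_{11}$. For Laguerre expansions, $\sum_jj(j-1)W_j^2\leqslant\langle t^2w_{tt}^2\rangle$ and $W_2=\frac12\langle t^2w_{tt}\rangle$. Hence
\[
\langle(W^\sharp)^2\rangle\leqslant\tfrac16\langle m^2h_{11}^2\rangle+\tfrac23W_2^2\leqslant0.4931\langle h_{11}^2\rangle+Y_1^2 .
\]

\emph{The part $W_1$.} By \eqref{eq:comp},
\[
W_1'=\langle th_{12}/\sqrt\varrho\rangle+\langle(c-\sigma)mh_{11}\rangle .
\]
Proposition \ref{prop:bounds} and the bound $c\sqrt{A_*}\leqslant0.384$ of Lemma \ref{lem:A1} give $\sqrt{3A_*/7}\,|W_1'|\leqslant Y_2$. So $\Var\,W_1\leqslant\|Y_2\|^2$, again by Lemma \ref{lem:A1}. Since $y=(t-1)+(cx-r)$ and $\E[yw]=0$, we also have $|\E W_1|\leqslant\sqrt\vartheta\,\|W_0\|$.

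\emph{The part $W_0$.} Integration by parts gives $\langle(t-a)w_t\rangle=a\langle tw_{tt}\rangle-rW_1$. Averaging the last equation of \eqref{eq:comp}, we get
\[
xW_0'-\mu W_0=\langle h_{22}\rangle+\langle(1-am)h_{11}\rangle+rW_1 .
\]
The right side has norm at most $\|Y_3\|+r\|Y_2\|+r\sqrt\vartheta\|W_0\|$. As $\E W_0=0$, Lemma \ref{lem:A2} shows that the left side has norm at least $(1.47-(1.4-\mu))\|W_0\|$. Since $r\sqrt\vartheta<0.053$,
\[
1.417\,\Lambda\|W_0\|\leqslant\|Y_3\|+r\|Y_2\|,\qquad\Lambda:=1-\frac{1.4-\mu}{1.417}\in(0,1].
\]
Using $(u+v)^2\leqslant\frac{23}{20}u^2+\frac{23}3v^2$, we deduce
\[
\Lambda^2(1+\vartheta)\|W_0\|^2\leqslant0.593\|Y_3\|^2+0.327\|Y_2\|^2 .
\]

We add the three estimates, and apply Lemma \ref{lem:A3} and \eqref{eq:hess}:
\[
\Lambda^2\,\E w^2\leqslant\E\big[0.4931h_{11}^2+Y_1^2+1.327Y_2^2+0.593Y_3^2\big]\leqslant1.78\,\mu(\mu-1)\,\E w^2 .
\]
But $\mu(\mu-1)\leqslant0.56\big(1-2.5(1.4-\mu)\big)\leqslant0.56\Lambda^2$, and $1.78\cdot0.56<1$. This is a contradiction.
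\end{proof}

\subsection{The potential}
Set $V=1-S=q-y-1$, so that $\Delta_f+\scal-2=2(\cL-V)$.

\begin{lemma}\label{lem:moments}
One has $\E V=\vartheta$, $\ \E[Vy]=\frac12\vartheta_3-\vartheta$, and
\[
3\,\E|\partial V|^2+\E V^3=3\vartheta-\vartheta_3 .
\]
\end{lemma}

\begin{proof}
Since $q=|\partial y|^2$ and $\cL y=-y$, we have $\E q=\E y^2$ and $\E[qy]=\frac12\E y^3$. This gives the first two identities.

The Hermitian matrix $\partial\db f$ has trace $U=1+V=q-y$, and it maps $\partial f$ to $\partial q$. Bochner's formula and the Cayley--Hamilton theorem give
\[
q(\cL q+q)=q|\partial\db f|^2=qU^2+2|\partial q|^2-2U\langle\partial q,\partial y\rangle .
\]
We integrate, using $2\E[U\langle\partial U,\partial y\rangle]=\E[U^2y]$, and get
\[
\E q^2=3\E|\partial q|^2+\E U^3-2\E[Uq].
\]
Now substitute $q=U+y$. We have $\E|\partial q|^2=\E[|\partial U|^2+2Uy+y^2]$ and $2\E[Uy+y^2]=\E y^3$. The result is
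\[
3\E|\partial U|^2+\E[U^3-3U^2]+\E y^3=0,
\]
and $U^3-3U^2=V^3-3V-2$.
\end{proof}

\begin{lemma}\label{lem:hardy}
For every invariant $F\in H^1_f$, one has $\E[VF^2]\geqslant-\frac1{20}\E|\partial F|^2-0.46\,\E F^2$.
\end{lemma}

\begin{proof}
Expanding $\E|\partial F-4xF\,\partial x|^2\geqslant0$ and integrating by parts,
\[
\tfrac1{20}\E|\partial F|^2\geqslant\E\big[\big(\tfrac15x^2-\tfrac15A-\tfrac45x^2A\big)F^2\big].
\]
On $\{x\geqslant0\}$, use Lemma \ref{lem:basic} and $\sigma^2\geqslant2cx\sigma-c^2x^2$ to get
\[
V=\eta-1-x\sigma+A\sigma^2\geqslant-cx+c^2x(2-x)A .
\]
By symmetry, it remains to show that on $[0,1]$,
\[
cx-\tfrac15x^2+A\big(\tfrac15+\tfrac45x^2-c^2x(2-x)\big)\leqslant0.46 .
\]
The coefficient of $A$ is positive, so we may take $A=\frac12(1-x^2)$. The left side is then at most
\[
0.1+0.2294x+0.3073x^2+0.4145x^3-0.6072x^4 .
\]
By Descartes' rule, this quartic has a single positive critical point. It lies in $[0.9,0.91]$, where the quartic is less than $0.4595$.
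\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
The lowest eigenfunction of $-\cL+V$ is simple and positive, hence invariant and even. It is therefore enough to show that
\[
Q(u)=\E|\partial u|^2+\E[Vu^2]
\]
is positive definite on invariant even functions.

Write $V=\vartheta+V_1+V_2$, where $V_1$ is a multiple of $y$ and $V_2\perp1,y$. By Lemma \ref{lem:moments},
\[
\|V_1\|^2=\frac{(\vartheta-\vartheta_3/2)^2}{1+\vartheta}<0.00107 .
\]
Lemma \ref{lem:moments}, together with Lemma \ref{lem:hardy} for $F=V$, gives
\[
2.95\,\E|\partial V|^2\leqslant3\vartheta-\vartheta_3+0.46\big(\vartheta^2+\|V_1\|^2+\|V_2\|^2\big).
\]
By Proposition \ref{prop:gap}, $\E|\partial V|^2\geqslant\|V_1\|^2+1.4\|V_2\|^2$. Hence $2.49\|V_1\|^2+3.67\|V_2\|^2\leqslant0.101$, and so
\begin{equation}\label{eq:temple}
\frac{\|V_1\|^2}{0.49}+\frac{\|V_2\|^2}{0.87}\leqslant0.0317+1.261\|V_1\|^2<0.0331<\vartheta .
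\end{equation}

Decompose $u=u_0+u_1+u_2$ in the same way, with $u_0$ constant. Lemma \ref{lem:hardy} and Proposition \ref{prop:gap} give $Q(u_1+u_2)\geqslant0.49\|u_1\|^2+0.87\|u_2\|^2$. Therefore
\[
Q(u)\geqslant\vartheta u_0^2-2|u_0|\big(\|V_1\|\|u_1\|+\|V_2\|\|u_2\|\big)+0.49\|u_1\|^2+0.87\|u_2\|^2 .
\]
The right side is positive definite by \eqref{eq:temple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We apply Theorem \ref{thm:structure}. The spaces (2) vanish by Proposition \ref{prop:coh}, and the spaces (3) vanish by Theorem \ref{thm:scalar}. By Proposition \ref{prop:coh}, the spaces (1) can only occur for $\nu=2-ka$ with $k\geqslant0$ an integer. Since $1<a<2$, only $k=0$ and $k=1$ give $\nu\geqslant0$.

For $k=0$ we obtain the two-dimensional space of weighted harmonic forms, which contains the Ricci form. For $k=1$ we obtain the harmonic representative of $z\omega$ and its conjugate, with $\nu=2(1-c)$. Removing $\Ric$ leaves three positive eigenvalues and no kernel. Rescaling the metric gives the statement for general $\lambda$.
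\end{proof}

\appendix

\section{Constants and one-variable inequalities}\label{app}

The function $(2-c)e^{-c}-2+2c$ changes sign between $0.64379$ and $0.6438$. All decimal bounds in the paper hold for $c$ in this interval. Integration by parts and the equation for $c$ give
\[
\vartheta=-2c^2+6c-3,\qquad\vartheta_3=6c^3-26c^2+36c-14 .
\]
We also use $I_p=\int_0^1x^pe^{-cx}dx=\sum_{j\geqslant0}\frac{(-c)^j}{j!(p+j+1)}$. To within $2\cdot10^{-5}$,
\[
I_0=0.73735,\quad I_1=0.32939,\quad I_2=0.20734,\quad I_{1.4}=0.26718,\quad I_{2.8}=0.15905 .
\]
Below, $\pi(x)=e^{-cx}/I_0$, and norms and variances refer to this density on $[0,1]$. The proof of the first lemma follows the method of Chen and Wang \cite{cw97}.

\begin{lemma}\label{lem:A1}
One has $c\sqrt{A_*}\leqslant0.384$, and $\Var\,W\leqslant\frac37\E[A_*W'^2]$ for every $W\in H^1_{\mathrm{loc}}(0,1)$.
\end{lemma}

\begin{proof}
We have $A_*(0)=I_1$, $A_*'=cA_*-x$ and $A_*''=-(1+c)e^{-c(1-x)}\leqslant-0.863$. Hence $A_*\leqslant I_1+(cI_1)^2/1.726<0.3556$, which gives the first claim.

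Let $M_2=I_2/I_0$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Var\,W&\leqslant\iint_{x<x'}(x'^2-x^2)\int_x^{x'}\frac{W'(u)^2}{2u}\,du\;\pi(x)\pi(x')\,dx\,dx'\\
&=\int_0^1\frac{W'(u)^2}{2u}\int_u^1(x^2-M_2)\pi(x)\,dx\,du .
\end{align*}
It remains to show that $\frac67uA_*\pi-\int_u^1(x^2-M_2)\pi\,dx\geqslant0$. This function vanishes at $0$ and $1$, and its derivative is $(\frac67A_*+\frac17u^2-M_2)\pi$. The first factor is concave. It is positive at $0$, since $\frac67I_1>0.2823>M_2$. So the function first increases and then decreases.
\end{proof}

\begin{lemma}\label{lem:A2}
If $W\in L^2$ and $\E W=0$, then $\|xW'-1.4W\|\geqslant1.47\|W\|$.
\end{lemma}

\begin{proof}
We may assume that $R=xW'-1.4W$ lies in $L^2$. Let $\widetilde W=W-W(1)x^{1.4}$, which solves the same equation and vanishes at $1$. Put $\chi=1+\frac x{2(1-x)}$. Expanding $\|R+1.9\chi\widetilde W\|^2\geqslant0$ and integrating by parts,
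\[
\|R\|^2\geqslant1.9\,\E\Big[\Big(1.9+\frac{x\,p(x)}{(1-x)^2}\Big)\widetilde W^2\Big],\qquad p=\tfrac12-0.475x-c(1-x)\big(1-\tfrac x2\big).
\]
The concave function $p$ is positive at $\frac12$ and at $1$, hence on $[\frac12,1]$. On $[0,\frac12]$,
\[
xp+0.03(1-x)^2\geqslant0.03-0.204x+0.359x^2>0 .
\]
Thus $\|R\|^2\geqslant1.9\cdot1.87\,\|\widetilde W\|^2$. Since $W\perp1$, the distance from $W$ to the line of $x^{1.4}$ is at least $\|W\|$ times the cosine of the angle between $1$ and $x^{1.4}$. So
\[
\|\widetilde W\|^2\geqslant\frac{I_{1.4}^2}{I_0I_{2.8}}\|W\|^2\geqslant0.6084\,\|W\|^2 .
\]
Finally, $1.9\cdot1.87\cdot0.6084>1.47^2$.
\end{proof}

\begin{lemma}\label{lem:A3}
With the notation of the proof of Proposition \ref{prop:gap}, for every $x$,
\[
Y_1^2+1.327Y_2^2+0.593Y_3^2\leqslant1.2869\langle h_{11}^2\rangle+1.78\langle2h_{12}^2+h_{22}^2\rangle .
\]
\end{lemma}

\begin{proof}
The right side is a squared Hilbert norm of the triple $(|h_{11}|,\langle2h_{12}^2\rangle^{1/2},\langle h_{22}^2\rangle^{1/2})$. The quantities $Y_1$, $\sqrt{1.327}\,Y_2$ and $\sqrt{0.593}\,Y_3$ are linear functionals of this triple. We must show that their Gram matrix has norm at most $1$. To within $10^{-4}$,
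\begin{gather*}
\langle m_*\rangle=1.4555,\qquad\langle m_*^2\rangle=2.1425,\qquad\langle tm_*\rangle=1.3206,\\
\langle tm_*^2\rangle=1.7583,\qquad\langle t^2m_*^2\rangle=3.1467 .
\end{gather*}
The Gram matrix therefore has positive entries, bounded by those of
\[
\begin{pmatrix}0.41&0.165&0.235\\0.165&0.45&0.23\\0.235&0.23&0.71\end{pmatrix}.
\]
This matrix sends $(0.6,0.6,1)$ to $(0.58,0.599,0.989)$, so its norm is less than $1$ by Schur's test.
\end{proof}

\end{document}
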